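# The best acceleration sensitivity of a lattice atom interferometer at a given laser intensity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuously accelerating the arms of an atom interferometer gives a phase proportional to $T^3$. However, the light that supplies the force also scatters, so at constant acceleration the useful signal eventually decays exponentially. We determine the largest sensitivity available to any sequence of far-detuned optical potentials of given peak intensity, and construct a sequence that attains it in the deep-lattice limit. The optimum crosses over from $T^3$ to $T^{5/2}$, with sharp constants. At equal laser power the new sequence gives 5.3 times the Fisher information of the best-tuned continuous-acceleration Bloch interferometer. Entanglement adds a further factor $e$, and no more. A second sequence keeps the exponent $5/2$ at arbitrarily long times, where uniformly chirped Bloch oscillations fall back to $T^2$.

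---

Atom interferometers serve in navigation, gravimetry and tests of gravity, and are being developed as gravitational-wave detectors. If the two arms enclose the space-time area $\mathcal A=\int\Delta x\,dt$, an acceleration $a$ produces the phase $\Phi=m\mathcal Aa/\hbar$. A larger area needs a larger force, and an optical force causes spontaneous emission. If an atom survives the sequence with probability $e^{-L}$, the quantity to maximise is the sensitivity $\mathcal S=e^{-L/2}\,d\Phi/da$. With $N$ independent atoms the resolution is then $\delta a=1/(\mathcal S\sqrt N)$.

The Mach-Zehnder configuration of duration $\tau=2T$ has $\Phi\propto T^2$ [1]. McDonald *et al.* obtained $T^3$ with their Continuous-Acceleration Bloch (CAB) sequence, and raised the question of faster scalings not limited by laser power [2]. Field gradients also give $T^3$ [3–5]. Higher powers [2,6] and exponential growth [7] have been proposed, but they require forces that grow without bound. For light of limited power, the leading methods are twin Bloch lattices [8] and Floquet-engineered Bragg sequences [9]. Their losses have been optimised within families of constant or periodic drives [10,11]. Fisher-information analyses of lossless motion appear in refs. [12,13], the latter with a heuristic $T^3$ law at fixed lattice depth. To our knowledge, the optimum over all sequences, with scattering included, has not been found.

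In this letter we find that optimum. Let $V_0$ and $\gamma_0$ be the light shift and the scattering rate at peak intensity, and let $R$ be the peak photon flux through the atom's resonant cross-section. For a constant acceleration the result is

$$
\mathcal S_{\max}\simeq
\begin{cases}
\dfrac{kV_0}{2\hbar}\,T^3, & \gamma_0T\ll1,\\[3mm]
\sqrt{\dfrac{8R}{45e}}\;k\,T^{5/2}, & \gamma_0T\gg1 .
\end{cases}\tag{1}
$$

We also obtain the whole crossover, for any signal waveform. We first evaluate the CAB sequence, then construct a better one, and then prove that it cannot be improved. Extensions to very long times and to entangled atoms follow. All of the results are analytical.

Consider an acceleration $a\,s(t)$ along $x$, where the known waveform $s$ is continuous and not identically zero. The light has wavenumber $k$, peak Rabi frequency $\Omega$ and detuning $\Delta\gg\Omega,\Gamma$ from a line of width $\Gamma$. Eliminating the excited state gives

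$$
H=\frac{p^2}{2m}+ma\,s(t)\,x+W_0\,u(x,t)+H_{\rm int}(t),\qquad
W_0=V_0-\frac{i\hbar\gamma_0}{2}=\frac{\hbar\Omega^2}{4\Delta+2i\Gamma}.\tag{2}
$$

Here $u\in[0,1]$ is the intensity in units of its peak value. It may have any time dependence and may differ between internal states. The term $H_{\rm int}$ is an arbitrary control of the internal state and of any ancillas. Atoms scatter at the rate $\gamma=\gamma_0u$ and are then counted as lost, as in refs. [8,10,11]. We write $E_r=\hbar\omega_r=\hbar^2k^2/2m$.

Whatever the detuning,

$$
|W_0|^2=\tfrac14\hbar^2R\gamma_0,\qquad R=\Omega^2/\Gamma .\tag{3}
$$

For a closed two-level transition at peak intensity $I$, $R=(6\pi/k^2)\,I/\hbar ck$.

The slope of $u$ is also limited. A real function $g$ with $|g|\le1$, containing only wavenumbers up to $k$, obeys $g'^2+k^2g^2\le k^2$ [14]. At a given point, apply this to the field quadrature that is in phase with the local field. This gives $(\partial_xu)^2\le4k^2u(1-u)$ for any arrangement of beams. The complex force $K=-W_0\partial_xu$ therefore satisfies

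$$
|K|^2\le4k^2|W_0|^2\,u(1-u)\le\hbar^2k^2R\,\gamma .\tag{4}
$$

In particular, a sustained force $F$ costs a scattering rate of at least $F^2/\hbar^2k^2R$.

For a general sequence we define

$$
\mathcal S^2=\sum_j\frac{(\partial_aP_j)^2}{P_j},\tag{5}
$$

where $P_j$ is the probability that the atom survives and gives outcome $j$. This is the Fisher information per launched atom for a Poissonian source. It agrees with the two-arm expression above.

We will work in a falling frame. Choose any function $w$ with $\ddot w=s$, so that $w$ is fixed up to a linear function of time. The displacement $\exp[ia(m\dot wx-wp)/\hbar]$ removes the term $masx$ from Eq. (2) and replaces $u(x,t)$ by $u(x-aw,t)$. In this frame the derivative of the final state at $a=0$ is

$$
\psi'=\frac i\hbar U(\tau,0)B\psi(0)-\frac i\hbar\int_0^\tau w(t)\,U(\tau,t)K\psi(t)\,dt,
\qquad B=m\dot w(0)x-w(0)p,\tag{6}
$$

where $U$ is the lossy propagator. Any other operating point only displaces the light, which preserves Eq. (4). Below, $\|w\|_1$ and $\|w\|_2$ are norms on $[0,\tau]$.

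## CAB interferometry sequence

The CAB sequence drives one arm at a time and encloses the area $\Delta a_b\tau^3/32$, where $\Delta a_b$ is the applied acceleration [2]. We grant it a blue-detuned lattice, perfect state selectivity and no tunnelling. The driven arm sits at a phase $\theta$ from a node, where the force is $kV_0\sin2\theta$ and the scattering rate is $\gamma_0\sin^2\theta$. The other arm moves through the lattice and scatters at the mean rate $\gamma_0/2$. Each arm is driven for half of the time, so

$$
\mathcal S_{\rm CAB}=\frac{kV_0\tau^3}{32\hbar}\,\sin2\theta\,
\exp\!\Big[-\frac{\gamma_0\tau}{8}\,(1+2\sin^2\theta)\Big].\tag{7}
$$

At fixed detuning this decays exponentially with $\tau$. If the detuning is re-optimised for each $\tau$ using Eq. (3), the best choice is $\gamma_0\tau=4/(1+2\sin^2\theta)$ with $\sin^2\theta=(\sqrt3-1)/2$. This gives

$$
\mathcal S_{\rm CAB}=\frac{\sqrt3-1}{32}\,k\sqrt{\frac{R\tau^5}{e}} .\tag{8}
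$$

Two overlapping lattices that share the power and drive both arms at once give the same value.

## Node-riding interferometry sequence

The new sequence keeps both arms near nodes of the light that they see, and shapes the force in time. It uses state-dependent lattices, as in refs. [15–17]. Let $h=\sqrt{E_r/V_0}$.

**i.** Prepare the spin state $(|{\uparrow}\rangle+|{\downarrow}\rangle)/\sqrt2$ at rest, in an even Gaussian wave packet of width $\sqrt h/k$.

**ii.** Apply the blue-detuned lattice $u=\sin^2[k(x-X(t))-\theta(t)]$ to $|{\uparrow}\rangle$, and its mirror image $u(-x,t)$ to $|{\downarrow}\rangle$.

**iii.** Move the lattices according to $m\ddot X=kV_0\sin2\theta$ with $X(0)=\dot X(0)=0$. The arms then stay at the equilibrium points $\pm X(t)$. Offsetting a lattice to match its acceleration was introduced in ref. [18].

**iv.** Choose a *closed* profile $\theta(t)$, meaning

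$$
\int_0^\tau\sin2\theta\,dt=\int_0^\tau t\,\sin2\theta\,dt=0,\tag{9}
$$

so that $X(\tau)=\dot X(\tau)=0$.

**v.** Measure the surviving atoms in the spin basis $(|{\uparrow}\rangle\pm i|{\downarrow}\rangle)/\sqrt2$.

Integration by parts gives $\int sX\,dt=\int w\ddot X\,dt$. Since $|W_0|\simeq V_0$, the classical paths therefore predict the sensitivity

$$
\Sigma[\theta]=\frac{2k|W_0|}{\hbar}\,e^{-L/2}\int_0^\tau w\sin2\theta\,dt,
\qquad L=\gamma_0\int_0^\tau\sin^2\theta\,dt .\tag{10}
$$

For a closed profile this does not depend on the choice of $w$.

We now maximise Eq. (10). For $\xi>0$, let $w_\xi$ be the choice of $w$ that minimises $\int\sqrt{1+\xi^2w^2}\,dt$. This function of the two free coefficients is strictly convex and coercive, so $w_\xi$ is unique and continuous in $\xi$. Define $\theta_*$, with $|\theta_*|<\pi/4$, and fix $\xi$ by

$$
\tan2\theta_*=\xi w_\xi,\qquad \xi\gamma_0\int_0^\tau w_\xi\sin2\theta_*\,dt=4 .\tag{11}
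$$

The stationarity conditions for $w_\xi$ are exactly Eq. (9), so $\theta_*$ is closed. A suitable $\xi$ exists by continuity. Indeed, the left side of the second equation tends to zero with $\xi$, because closure lets us replace $w_\xi$ by a fixed $w$. It is also at least $\gamma_0(\xi\min_w\|w\|_1-\tau)$, which is unbounded.

Take $w=w_\xi$ and any profile $\theta$, closed or not. At each time

$$
\xi w\sin2\theta+\cos2\theta\le\sqrt{1+\xi^2w^2},
$$

with equality for $\theta_*$. Let $y$ be the ratio of $\int w\sin2\theta\,dt$ to its value for $\theta_*$. Integrating the inequality and using Eq. (11) gives $L/2\ge L_*/2+y-1$. Hence, for $y>0$, $\Sigma[\theta]/\Sigma[\theta_*]\le ye^{1-y}\le1$. The maximum is thus $\Sigma_*=\Sigma[\theta_*]$.

Its two limits are explicit. Using $|\sin2\theta|\le1$, or else $\sin^22\theta\le4\sin^2\theta$ with the Cauchy-Schwarz inequality and $Le^{-L}\le1/e$, we have

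$$
\Sigma\le\frac{2k|W_0|}{\hbar}\|w\|_1,\qquad \Sigma\le2k\sqrt{R/e}\;\|w\|_2 .\tag{12}
$$

For a constant acceleration, each bound is reached by a closed profile.

* Take $w_1=\frac12(t-\frac\tau4)(t-\frac{3\tau}4)$, for which $\|w_1\|_1=\tau^3/32$. The profile $\sin2\theta=\operatorname{sgn}w_1$ reaches the first bound as $\gamma_0\tau\to0$.
* Take the Legendre polynomial $w_2=\frac12(t^2-\tau t+\frac{\tau^2}6)$, for which $\|w_2\|_2^2=\tau^5/720$. The profile $\sin2\theta=2w_2/(\sqrt{\gamma_0}\|w_2\|_2)$ has $L\to1$ and reaches the second bound as $\gamma_0\tau\to\infty$. Its trajectory is $X\propto t^2(\tau-t)^2$.

These are the two lines of Eq. (1). For a general waveform, $w_2$ is the choice of $w$ orthogonal to $1$ and $t$. For $s=\cos\omega t$ with $\omega\tau\gg1$, the second limit becomes $\Sigma_*^2\simeq2k^2R\tau/e\omega^4$.

Unlike Eq. (7), $\Sigma_*$ has no exponential decay. To compare with Eq. (8) at equal total power, we give each of our two lattices only half of the intensity. Even then,

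$$
\frac{\Sigma_*}{\mathcal S_{\rm CAB}}\to\frac{32}{(\sqrt3-1)\sqrt{360}}\approx2.30,\tag{13}
$$

which is a factor 5.3 in Fisher information.

It remains to show that the quantum dynamics follow Eq. (10). Let $\Lambda=V_0\tau/\hbar$.

*Fix $\gamma_0\tau$, and fix the waveform and a closed step profile with $|\theta|<\pi/4$ and $\Sigma>0$ as functions of $t/\tau$. Then there is a $c>0$ such that $\mathcal S/\Sigma\to1$ as $h\to0$, uniformly for $1/h\le\Lambda\le e^{c/h}$.*

Step profiles suffice. One can approximate $\sin2\theta_*$ uniformly by a step function, and restore Eq. (9) by adding small multiples of two fixed step functions. Thus $\mathcal S$ comes arbitrarily close to $\Sigma_*$.

To prove the statement, let $\Pi$ be the parity operator and $\psi$ the wavefunction of the $\uparrow$ arm. Mirror symmetry gives $\psi_\downarrow(a)=\Pi\psi(-a)$. The output probabilities are

$$
P_\pm=\tfrac14\big(\|\psi\|^2+\|\psi_\downarrow\|^2\big)\pm\tfrac12\operatorname{Im}\langle\psi|\psi_\downarrow\rangle ,
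$$

and they are the same in the falling frame. At $a=0$, Eqs. (5) and (6) then give

$$
\mathcal S=\frac{2\,|\operatorname{Im}\langle\Pi\psi(\tau)|\psi'\rangle|}{\|\psi(\tau)\|}
=\frac{2}{\hbar\|\psi(\tau)\|}\left|\int_0^\tau w\operatorname{Re}\langle\chi(t)|K|\psi(t)\rangle\,dt\right|
+O\!\Big(\frac{\|B\psi(0)\|}{\hbar}\Big),\tag{14}
$$

where $\chi(t)=U(\tau,t)^\dagger\Pi\psi(\tau)$.

First omit the loss, and call the resulting solution $\psi^0$. In the frame moving with $X$, with $Y=k(x-X)$, its Hamiltonian is, up to a constant,

$$
V_0\left[-h^2\partial_Y^2+\cos2\theta\,\sin^2Y+\sin2\theta\,(Y-\sin Y\cos Y)\right].\tag{15}
$$

On each step this is time independent and has a nondegenerate well at $Y=0$.

We use a standard result for such wells [19]. Impose Dirichlet conditions on a small interval about the minimum. As $h\to0$, the $j$th eigenfunction converges, in the variable $z=Y/\sqrt h$, to the $j$th Hermite function of the harmonic approximation. Outside a fixed neighbourhood of the minimum, it and its derivative are $O(e^{-2c/h})$ in norm, for some $c>0$ independent of $j$.

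Cutting these eigenfunctions off smoothly gives approximate eigenvectors of Eq. (15) with residual $O(V_0e^{-2c/h})$. Over one step, each Hermite function therefore acquires only a phase, up to an error $o(1)+O(\Lambda e^{-2c/h})=o(1)$.

Applying arbitrary phases to the Hermite coefficients of a compact set of even functions in $L^2(dz)$ gives another compact set of even functions. By induction over the finitely many steps, $\psi^0(t)$ stays within $o(1)$ of one fixed compact set of even functions of $z$. Since $Y=\sqrt h\,z$ and $X(\tau)=\dot X(\tau)=0$, it follows that

$$
\big\|[G(Y)-G(0)]\psi^0(t)\big\|\to0,\qquad \big\|\Pi\psi^0(\tau)-\psi^0(\tau)\big\|\to0,
$$

for every bounded continuous $G$, uniformly in $t$.

Now restore the loss, and write $L(t,t')=\gamma_0\int_t^{t'}\sin^2\theta$. On $\psi^0$ the operator $u$ acts as $\sin^2\theta+o(1)$, and $\gamma_0\tau$ is fixed. Duhamel's formula, applied forwards and backwards in time, gives

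$$
\psi(t)=e^{-L(0,t)/2}\psi^0(t)+o(1),\qquad \chi(t)=e^{-L/2}e^{-L(t,\tau)/2}\psi^0(t)+o(1).
$$

Hence $\langle\chi|K|\psi\rangle=e^{-L}kW_0[\sin2\theta+o(1)]$ and $\|\psi(\tau)\|\to e^{-L/2}$. The main term of Eq. (14) is therefore $\Sigma\,[1+o(1)]$, which is of order $k\tau^2\Lambda$. The last term is $k\tau^2\,O(h^{-1/2}+h^{-3/2}/\Lambda)$, which is smaller by a factor $O(\sqrt h)$. This proves the statement.

At fixed intensity, and up to logarithms and powers of $\gamma_0\tau$, the conditions on $h$ and $\Lambda$ read

$$
(R\omega_r^2)^{-1/3}\ll\tau\ll R/\omega_r^2 .
$$

For the mass and wavelength of $^{87}$Rb at $I=1\ \mathrm{W/mm^2}$, we have $R\approx10^{12}\ \mathrm{s^{-1}}$. This window then runs from below a microsecond to many minutes.

## Arbitrary interferometry sequences

We now allow every sequence described by Eq. (2). It need not be closed or semiclassical, and it may have any number of arms. Feedback on the internal state is included through the ancillas.

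Let the initial state have spreads $\sigma_x$ and $\sigma_p$. Let the detector have resolutions $\delta x$ and $\delta p$. By this we mean that, on any state, its Fisher information for a displacement in $x$ or $p$ is at most $\delta x^{-2}$ or $\delta p^{-2}$, respectively. A measurement of the internal state has $\delta x=\delta p=\infty$. Define

$$
b=\frac2\hbar\big(|w(0)|\sigma_p+m|\dot w(0)|\sigma_x\big)+\frac{|w(\tau)|}{\delta x}+\frac{m|\dot w(\tau)|}{\delta p}.
$$

*Every sequence satisfies*

$$
\mathcal S\le\Sigma_*+b,\qquad\qquad \mathcal S\le2k\sqrt{R/e}\;\|w\|_2+b .\tag{16}
$$

*The first bound holds at fixed detuning, with $w=w_\xi$. The second holds for every $w$, even if the detuning depends on time and on the internal state.*

For a constant signal $b=O(\tau^2)$, so it does not affect Eq. (1). If the detector is unrestricted, one can choose $w(\tau)=\dot w(\tau)=0$ in Eqs. (12) and (16). This changes the constants but not the exponents.

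To prove Eq. (16), purify the initial state with an ancilla. Note that $\mathcal S$ is a norm of the vector $(\partial_aP_j)$, so separate contributions obey the triangle inequality. In the falling frame the detector is displaced by $aw(\tau)$ in position and $ma\dot w(\tau)$ in momentum. This gives the last two terms of $b$.

A change $\psi'$ of the state contributes at most $2\|\psi'\|$, by the Cauchy-Schwarz inequality. The mean of $B$ is only a phase, so the first term of Eq. (6) gives the rest of $b$. It remains to bound

$$
\frac2\hbar\int_0^\tau|w|\,\big|\langle\chi(t)|K|\psi(t)\rangle\big|\,dt,\qquad\chi(t)=U(\tau,t)^\dagger\chi(\tau),
$$

for every unit vector $\chi(\tau)$.

The key point is that $K$ is a multiplication operator, so it may act on either side:

$$
|\langle\chi|K|\psi\rangle|\le\min\big\{\|\chi\|\,\|K\psi\|,\ \|K^*\chi\|\,\|\psi\|\big\}.\tag{17}
$$

Write the normalised means of $u$ in the two states as $\sin^2\theta_\psi$ and $\sin^2\theta_\chi$, with angles in $[0,\pi/2]$. Set $\theta=\min(\theta_\psi,\theta_\chi,\pi/4)$. Equation (4) and the concavity of $u(1-u)$ give

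$$
\|K\psi\|\le k|W_0|\sin2\theta_\psi\,\|\psi\|,
$$

and likewise for $\chi$. So Eq. (17) is at most $k|W_0|\sin2\theta\,\|\chi\|\,\|\psi\|$.

The norm of $\psi$ decays forwards from time $0$, and the norm of $\chi$ decays backwards from time $\tau$. Together they cover the whole sequence:

$$
\|\psi(t)\|^2\|\chi(t)\|^2=\exp\Big[-\gamma_0\int_0^t\sin^2\theta_\psi-\gamma_0\int_t^\tau\sin^2\theta_\chi\Big]\le\exp\Big[-\gamma_0\int_0^\tau\sin^2\theta\Big].
$$

The integral is therefore at most $\Sigma[\theta\operatorname{sgn}w]$, which we have shown to be at most $\Sigma_*$. This is the first bound.

For the second, let $\bar\gamma(t)$ be the smaller of the normalised means of $\gamma$ in the two states, and put $L=\int\bar\gamma\,dt$. The same steps, with the last inequality of Eq. (4), bound Eq. (17) by $\hbar k\sqrt{R\bar\gamma}\,e^{-L/2}$. The integral is then at most $2k\sqrt R\,\|w\|_2\sqrt{Le^{-L}}$, and $Le^{-L}\le1/e$ completes the proof.

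The node-riding sequence is thus asymptotically optimal. Moreover, no modulation of far-detuned light of bounded intensity can sustain a $T^4$ or even a $T^3$ sensitivity at long times.

## Slow Bragg interferometry sequence

When $\tau\gg R/\omega_r^2$, a lattice that stays on must be shallow for the atoms to survive. The usual Landau-Zener estimate [20] indicates what this means for a uniform chirp. In one Bloch period $t_B$, the tunnelling probability is $e^{-Z}$ with $Z=\pi V_0^2t_B/64\hbar E_r$. By Eq. (3), the scattering probability is $\gamma_0t_B/2=128Z\omega_r/\pi R$. Since $Z\gtrsim1$ is needed, atoms survive only of order $R/\omega_r$ oscillations at any detuning, and $\mathcal S$ returns to $T^2$. This estimate serves only for comparison.

Sequential Bragg diffraction [21] escapes this limit if its pulses are lengthened with $\tau$. Take $s=1$, and let $\delta$ be a small absolute constant.

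**i.** Prepare the same spin state as before. Use an even wave packet with momenta $|q|\le\delta m/k\tau$ and $\sigma_x=O(\hbar k\tau/\delta m)$, so that $b$ is still $O(\tau^2)$.

**ii.** Apply $4n$ pulses of length $t_p=\tau/4n$, with $n=\lfloor\delta\sqrt{R\tau}\rfloor$. During pulse $j$, the $\uparrow$ arm sees $u=\sin^2(\pi t/t_p)\sin^2[k(x-v_jt)]$, where $v_j$ lies midway between its initial and target velocities. The $\downarrow$ arm sees the mirror image.

**iii.** Raise the momentum of the $\uparrow$ arm by $2\hbar k$ in each of the first $n$ pulses. Lower it in the next $2n$, and raise it in the last $n$. Then read out the spin as before.

*At fixed $R$, $m$ and $k$, this sequence has*

$$
\mathcal S\ge\frac\delta4\,k\sqrt R\,\tau^{5/2}\tag{18}
$$

*for all sufficiently large $\tau$.*

To see this, put $\epsilon=1/\omega_rt_p=O(\tau^{-1/2})$, and begin with $q=0$ and no loss. In the lattice frame the momenta are odd multiples of $\hbar k$, and parity splits the problem into two sectors. At zero depth their lowest states are $\cos kx$ and $\sin kx$, each with a gap $8E_r$ within its own sector. At depth $V$ their energies differ by $V/2+O(V^2/E_r)$.

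Choose the detuning so that this difference integrates to $\pi\hbar$ over a pulse. Then $V_0\simeq4\pi\hbar/t_p=O(\epsilon E_r)$, and Eq. (3) gives $\gamma_0\tau=O(\delta^2)$.

In each sector, let $\varphi$ be the real, normalised lowest eigenvector, with energy $E$, and put $\varphi_1=i\hbar(H-E)^{-1}\dot\varphi$. The vector $e^{-i\int E\,dt/\hbar}(\varphi+\varphi_1)$ solves the Schrödinger equation up to a residual of norm $\hbar\|\dot\varphi_1\|$. Since $\varphi$ is analytic in $V/E_r$, we have $\varphi_1=O(\epsilon^2)$ and $\dot\varphi_1=O(\epsilon^2/t_p)$. Each pulse therefore reaches its target with error $O(\epsilon^2)$. While the pulse is on, the state is the two-level Rabi solution up to $O(\epsilon)$.

A nonzero $q$ adds $q^2/2m+qv_j+qp/m$ to the Hamiltonian, where $p$ is the momentum in the lattice frame. The first term is even in $q$. The second translates the packet, and these translations cancel because $\sum_jv_j=0$. The third causes an error $O(|q|kt_p/m)$ per pulse, since the energy changes by only $O(V_0)$ during a pulse and so $\langle p^2\rangle=O(\hbar^2k^2)$. The loss causes a total error of at most $\gamma_0\tau/2$.

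The state thus stays within $O(\delta+n\epsilon^2+\epsilon)=O(\delta)+o(1)$ of an ideal state. This ideal state receives the impulse $\pm2\hbar k$ in each pulse and ends as an even function of $x$. Hence $\chi(t)$ is equally close to it.

Insert this into Eq. (14) with $w=w_1$, whose sign matches that of the impulses. Using $|K|=O(\hbar k/t_p)$, we find

$$
\mathcal S=\frac2\hbar\,\frac{2\hbar k}{t_p}\,\frac{\tau^3}{32}\,[1+O(\delta)+o(1)]=\frac{nk\tau^2}{2}\,[1+O(\delta)+o(1)],
$$

which gives Eq. (18). Together with Eq. (16), this shows that the optimal long-time exponent is exactly $5/2$.

## Entangled interferometry sequences

Now take $N$ atoms in any initial state, with any translation-invariant interactions and with independent scattering. The detector may also record which atoms were lost.

*The total Fisher information $F_N$ obeys*

$$
\sqrt{F_N}\le2k\sqrt{NR}\;\|w\|_2+b_N,\tag{19}
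$$

*and the constant is sharp.* Here $b_N$ is $b$ evaluated for the summed positions and momenta, and for a common displacement of all the atoms.

The boundary terms arise as before. For the remaining term we adapt the methods of noisy quantum metrology [22]. Let $\rho_A$ be the block of the state in which exactly the set $A$ of atoms survives. Let $Q_A(t)$ be the corresponding block of a bounded estimator $Q$, evolved backwards from time $\tau$. Define $Z_{Aj}=Q_A-Q_{A\setminus j}$, where $Q_{A\setminus j}$ acts as the identity on atom $j$. With $W_j=W_0u(x_j,t)$, the adjoint master equation is

$$
-\dot Q_A=\frac i\hbar[H_A,Q_A]+\frac i\hbar\sum_{j\in A}\big(W_j^*Z_{Aj}-Z_{Aj}W_j\big),
$$

where $H_A$ contains everything except the light. Applying the same generator to $Q^2$ gives

$$
\frac d{dt}\sum_A\operatorname{tr}\rho_AQ_A^2=\sum_A\sum_{j\in A}\operatorname{tr}\rho_AZ_{Aj}\gamma_jZ_{Aj}\equiv D(t).
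$$

Hence $\int D\,dt\le\langle Q^2\rangle$, the second moment of the estimator.

In the falling frame $\partial_aW_j=wK_j$. Equation (4) bounds $|K_j|/\sqrt{\gamma_j}$ by $\hbar k\sqrt R$, and $\sum_A\sum_{j\in A}\operatorname{tr}\rho_A\le N$. The Cauchy-Schwarz inequality then gives

$$
|\partial_a\langle Q\rangle|\le\frac2\hbar\int|w|\sum_{A,j}|\operatorname{tr}\rho_AZ_{Aj}K_j|\,dt
\le2k\sqrt{NR}\int|w|\sqrt D\,dt\le2k\sqrt{NR}\,\|w\|_2\sqrt{\langle Q^2\rangle}.
$$

The Fisher information is the supremum of $(\partial_a\langle Q\rangle)^2/\langle Q^2\rangle$, so Eq. (19) follows.

For sharpness, run the node-riding sequence on non-interacting atoms with $h\to0$, and put $\eta=e^{-L}$. Count the measured spin as zero for a lost atom. By the calculation following Eq. (14), it acts on the initial spin as $\eta(\sigma_y\pm\Phi\sigma_x)$ to first order in $\Phi$, and its square acts as $\eta$. Measuring the total spin therefore gives

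$$
F_N\ge\frac{\eta^2\,(d\Phi/da)^2\,\langle\sum\sigma_x\rangle^2}{\eta^2\operatorname{Var}(\sum\sigma_y)+N\eta(1-\eta)} .
$$

There are spin-squeezed states with $\langle\sum\sigma_x\rangle/N\to1$ and $\operatorname{Var}(\sum\sigma_y)/N\to0$ as $N\to\infty$ [23]. For these, the right side approaches $N(d\Phi/da)^2/(e^L-1)$. A small profile $\sin2\theta\propto w_2$ has $(d\Phi/da)^2\simeq4k^2R\|w_2\|_2^2L$. Letting $L\to0$ then saturates Eq. (19). The gain over independent atoms is a factor $e$ in Fisher information, as for dephased atomic clocks [24].

These results have several limits of scope. The sharp constants are attained in the deep-lattice limit, and we have not estimated how quickly it is approached. At longer times we have attained only the exponent, using a cloud whose momentum width falls as $1/\tau$. Optimality refers to the peak intensity seen by each internal state. Sharing one laser between the two lattices costs a factor $\sqrt2$, which is already included in Eq. (13).

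Equation (2) does not cover general Raman couplings, resonant single-photon drives, static field gradients or the reuse of scattered atoms. In an experiment, the scattered atoms must be kept out of the detected signal. Intensity differences between the two lattices will also add a light-shift phase, as in other Bloch interferometers [10]. Finally, we have placed no limit on the length of the apparatus, so the results bear most directly on short sequences. For the rubidium example above, the optimal arms separate by about 3 cm when $\tau=1$ ms.

In summary, we have found the best acceleration sensitivity that far-detuned light of a given peak intensity can provide, and an explicit lattice motion that approaches it. The $T^3$ law holds only while scattering is negligible. Beyond that point the optimum grows as $T^{5/2}$, and is reached by carrying the arms near the nodes of two lattices with a Legendre-shaped force. At the same laser power and interrogation time, this improves on the best-tuned CAB sensitivity by a factor 2.3 with independent atoms and 3.8 with squeezed atoms.
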